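\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\bbR{\mathbb{R}}

\begin{document}

\title[The two weight theorem for the $g$ function]
{A short proof of the two weight theorem for the $g$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacey and Li proved that the classical $g$-function is bounded from
$L^2(\sigma)$ to $L^2(w)$ exactly when the weights satisfy the $A_2$
condition and a testing condition on Carleson boxes. We give a short,
self-contained proof, for arbitrary weights and with the same norm
equivalence. Finite differences in the scale variable remove the tail of the
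Poisson kernel. The theorem then follows from the Vitali covering lemma and a
$TT^*$ estimate. No dyadic grids, martingales, stopping cubes or pivotal
condition are used. The argument also covers Wilson's intrinsic square
function.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\sigma$ and $w$ be \emph{weights} on $\bbR^n$, that is, locally finite
positive Borel measures. To exclude a trivial case, neither is zero. Write
$P_t(x)=c_nt\,(t^2+|x|^2)^{-(n+1)/2}$ for the Poisson kernel, $\nabla$ for the
gradient in $(x,t)$, and
\[
 g(f\sigma)(x)=\Bigl(\int_0^\infty|\nabla P_t*(f\sigma)(x)|^2\,t\,dt\Bigr)^{1/2}.
\]
Our subject is the inequality
\begin{equation}\label{e:g}
 \|g(f\sigma)\|_{L^2(w)}\le\mathcal G\|f\|_{L^2(\sigma)},
\end{equation}
and our aim is a simple proof of its characterization by Lacey and Li
\cite{LL}.

\begin{theorem}\label{t:g}
The inequality \eqref{e:g} is equivalent to the following pair of conditions,
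in which $I\subset\bbR^n$ is an arbitrary cube, $l(I)$ is its side length, and
$Q(I)=I\times(0,l(I)]$:
\begin{align}
 \frac{\sigma(I)}{|I|}\cdot\frac{w(I)}{|I|}&\le\mathscr A_2,\label{e:A2}\\
 \iint_{Q(I)}|\nabla P_t*(\mathbf 1_I\sigma)(x)|^2\,dw(x)\,t\,dt
 &\le\mathscr T^2\sigma(I).\label{e:testing}
\end{align}
The best constants satisfy
$\mathcal G\simeq\mathscr N:=\mathscr A_2^{1/2}+\mathscr T$, with implied
constants depending only on $n$.
\end{theorem}

Questions of convergence are easily settled. If $f\in L^2(\sigma)$ has compact
support, then $f\sigma$ is a finite measure and $g(f\sigma)$ is well defined.
Under \eqref{e:A2} we have $\sigma(B(0,r))=O(r^{2n})$ as $r\to\infty$, and so
\begin{equation}\label{e:growth}
 \int(1+|y|)^{-2n-2}\,d\sigma(y)<\infty .
\end{equation}
Since $t|\nabla P_t|\lesssim P_t$, the integral $\nabla P_t*(f\sigma)(x)$ then
converges absolutely for every $f\in L^2(\sigma)$. By Fatou's lemma it is
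enough to prove \eqref{e:g} for compactly supported $f$. We may also take $f$
real.

Testing conditions such as \eqref{e:testing} originate with Sawyer
\cite{Saw1,Saw2}. In \cite{LL}, the hypotheses of the theorem are shown to
imply a form of the pivotal condition of Nazarov--Treil--Volberg \cite{NTV2}.
The proof continues with a martingale expansion in a random dyadic grid, the
good Whitney regions of Martikainen--Mourgoglou \cite{MM}, and a stopping
construction from \cite{LSSU}. Cao--Li--Xue \cite{CLX} follow the same plan for
the $g_\lambda^*$-function, and we know of no earlier proof that avoids it.

The main observation here is Lemma~\ref{l:tail}: the slow decay of the Poisson
kernel can be removed at the outset, without losing the testing condition.
Once the kernel decays sufficiently faster than $|x|^{-2n}$, the classical
proof of the $T1$ theorem for square functions can be carried out for two
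arbitrary weights. One subtracts a paraproduct, and the remainder is
controlled by $\mathscr A_2$ alone. The measure in the paraproduct satisfies a
Carleson condition with tails, Lemma~\ref{l:carleson}. These tails decay one
power faster than the kernel, and that is enough for the Carleson embedding,
Lemma~\ref{l:embedding}.

\smallskip

The tools have well-known sources. The subtraction of the paraproduct is the
device of Coifman--Meyer \cite{CM}, used for square functions by
Christ--Journ\'e \cite{CJ} and Semmes \cite{Sem}. The estimate of the remainder
is almost orthogonality in the manner of Cotlar and Stein. The differences in
Lemma~\ref{l:tail} are those of Richardson extrapolation, and they are inverted
as in the proof of Marchaud's inequality. Enlarging the denominator of a
maximal function, to make up for a lack of doubling, is an idea found in
\cite{NTV1}. For a single non-doubling measure of polynomial growth, Tolsa
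\cite{T} has a Littlewood--Paley theory that needs no random grids. Decay beyond
the exponent $2n$, and masses with tails, also occur in the recent two weight
theorem of Li--Shen--Volberg--Wick \cite{LSVW} for the Riesz transforms. There
the decay comes from vanishing moments, within a dyadic argument.
Lemmas~\ref{l:single} and \ref{l:necessary} are standard and appear in
\cite{LL}; their proofs are included.

\smallskip

Section~\ref{s:kernels} reduces the theorem to rapidly decaying kernels and
splits the operator in two. Section~\ref{s:necessary} contains the necessity
of the hypotheses, and the Carleson condition. The two parts of the operator
are bounded in Sections~\ref{s:core} and \ref{s:elementary}, and
Section~\ref{s:intrinsic} treats the intrinsic square function.

\section{Rapidly Decaying Kernels, Averages}\label{s:kernels}

We write $\|\cdot\|_\sigma$ for the norm of $L^2(\sigma)$, and likewise for
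other measures. Balls are open, and $\phi_t(x)=t^{-n}\phi(x/t)$. Set
\[
 N=2n+3,\qquad \Phi(x)=(1+|x|)^{-N},\qquad
 d\mu(x,t)=dw(x)\,\frac{dt}t\quad\text{on }\bbR^{n+1}_+ .
\]
Fix $0<\alpha\le1$. Only $\alpha=1$ is needed for Theorem~\ref{t:g}. Implied
constants depend on $n$ and $\alpha$ alone.

\begin{definition}\label{d:admissible}
A real Borel function $k_t(x,y)$ of $(t,x,y)$ is an \emph{admissible kernel} if
\begin{align*}
 |k_t(x,y)|&\lesssim\Phi_t(x-y),\\
 |k_t(x,y)-k_t(x,y')|&\lesssim\Bigl(\frac{|y-y'|}t\Bigr)^{\alpha}
 \bigl(\Phi_t(x-y)+\Phi_t(x-y')\bigr).
\end{align*}
The associated operator is $\Theta f(x,t)=\int k_t(x,y)f(y)\,d\sigma(y)$.
\end{definition}

If $\phi$ is Lipschitz and $|\phi|+|\nabla_x\phi|\lesssim\Phi$, then
$\phi_t(x-y)$ is admissible: use the gradient bound when $|y-y'|\le t$, and the
size bound otherwise. In particular $\Phi_t(x-y)$ is admissible. We will prove
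the following.

\begin{proposition}\label{p:main}
Let $k$ be admissible, and let $\mathscr N$ be a finite constant such that
$\mathscr A_2\le\mathscr N^2$ and, for all cubes $I$,
\begin{equation}\label{e:theta-testing}
 \iint_{Q(I)}|\Theta\mathbf 1_I|^2\,d\mu\lesssim\mathscr N^2\sigma(I).
\end{equation}
Then $\|\Theta f\|_\mu\lesssim\mathscr N\|f\|_\sigma$ for all
$f\in L^2(\sigma)$.
\end{proposition}

\subsection{Removing the Tail}
The kernel of the $g$-function is
\begin{equation}\label{e:psi}
 \psi_t(x):=t\nabla P_t(x)
 =c_n\,t\,\frac{\bigl(-(n+1)tx,\ |x|^2-nt^2\bigr)}{(t^2+|x|^2)^{(n+3)/2}},
\end{equation}
which decays too slowly to be admissible. For a function $F$ of $t$, put
$D_jF(t)=F(t)-2^jF(t/2)$, and define
\[
 \phi_t(x)=D_1D_2\cdots D_{n+2}\,\psi_t(x).
\]
This is homogeneous of degree $-n$ in $(x,t)$, so it is the dilate of
$\phi:=\phi_1$.

\begin{lemma}\label{l:tail}
We have $|\phi|+|\nabla_x\phi|\lesssim\Phi$. Moreover, for every
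$f\in L^1(\sigma)$ and $x\in\bbR^n$,
\begin{equation}\label{e:dominate}
 g(f\sigma)(x)^2\le\int_0^\infty|\phi_t*(f\sigma)(x)|^2\,\frac{dt}t .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{e:psi} defines a smooth function on $\bbR^{n+1}\setminus\{0\}$
that vanishes when $t=0$. In its Taylor expansion at $t=0$, the operator $D_j$
multiplies the coefficient of $t^i$ by $1-2^{j-i}$, which is zero for $i=j$.
So for $x\ne0$ the expansion of $\phi_t(x)$, and hence that of
$\nabla_x\phi_t(x)$, has no terms of degree less than $n+3$. By Taylor's
theorem,
\[
 |\phi_t(x)|+|\nabla_x\phi_t(x)|\lesssim t^{n+3},\qquad |x|=1,\quad 0<t\le1 .
\]
By homogeneity, $|\phi(x)|+|x|\,|\nabla_x\phi(x)|\lesssim|x|^{-2n-3}$ for
$|x|\ge1$. As $\phi$ is smooth, the first claim follows.

Next, let $F$ be bounded as $t\to\infty$, and let $G=D_jF$ with $j\ge1$.
Iterating the identity $F(t)=2^{-j}\bigl(F(2t)-G(2t)\bigr)$ gives
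\[
 F(t)=-\sum_{i=1}^\infty2^{-ij}G(2^it),\qquad\text{whence}\qquad
 \|F\|_{L^2(dt/t)}\le\|G\|_{L^2(dt/t)} .
\]
The function $F(t)=\psi_t*(f\sigma)(x)$ is $O(t^{-n})$, and so are its
successive differences. Applying the last inequality $n+2$ times, we obtain
\eqref{e:dominate}.
\end{proof}

The sufficiency in Theorem~\ref{t:g} now follows from
Proposition~\ref{p:main}. Indeed, each of the $n+1$ components of
$\phi_t(x-y)$ is admissible. Also, $\phi_t$ is a fixed linear combination of
the kernels $\psi_{t/2^i}$, $0\le i\le n+2$, and the map $(x,t)\mapsto(x,t/2)$
preserves $\mu$ and sends $Q(I)$ into itself. Thus \eqref{e:testing} implies
\eqref{e:theta-testing} for each component. The proposition and
\eqref{e:dominate} give $\mathcal G\lesssim\mathscr N$.

\subsection{Averages}
Assume \eqref{e:A2}. This condition controls one scale at a time.

\begin{lemma}\label{l:single}
For every $t>0$ we have
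$\|P_t*(f\sigma)\|_w\lesssim\mathscr A_2^{1/2}\|f\|_\sigma$. The same is true
with $\sigma$ and $w$ interchanged.
\end{lemma}

\begin{proof}
Let $a_r(x)=r^{-n}\int_{B(x,r)}|f|\,d\sigma$. By Cauchy--Schwarz and Fubini,
\[
 \|a_r\|_w^2\le r^{-2n}\int|f(y)|^2\int_{B(y,r)}\sigma(B(x,r))\,dw(x)\,d\sigma(y)
 \lesssim\mathscr A_2\|f\|_\sigma^2,
\]
because $B(x,r)\subset B(y,2r)$ in the inner integral. Now use
$|P_t*(f\sigma)|\lesssim\sum_{i\ge0}2^{-i}a_{2^it}$. The second claim holds
since \eqref{e:A2} is symmetric.
\end{proof}

By \eqref{e:growth}, $0<\Phi_t*\sigma(x)<\infty$. Hence, for an admissible
kernel, $\Theta1$ is well defined, and so is the average
\[
 Ef(x,t)=\frac{\Phi_t*(f\sigma)(x)}{\Phi_t*\sigma(x)} .
\]
We split $\Theta$ into a paraproduct and a remainder,
\begin{equation}\label{e:split}
 \Theta f=\Theta1\cdot Ef+\Theta^0f ,
\end{equation}
where $\Theta^0$ has the kernel
\[
 k^0_t(x,y)=k_t(x,y)-\frac{\Theta1(x,t)}{\Phi_t*\sigma(x)}\,\Phi_t(x-y).
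\]
The fraction is bounded and does not depend on $y$. So $k^0$ is again
admissible, and by construction
\begin{equation}\label{e:zero}
 \int k_t^0(x,y)\,d\sigma(y)=0\qquad\text{for all }(x,t).
\end{equation}

\section{Necessary Conditions}\label{s:necessary}

We begin with the easy half of Theorem~\ref{t:g}.

\begin{lemma}\label{l:necessary}
If \eqref{e:g} holds, then $\mathscr A_2^{1/2}+\mathscr T\lesssim\mathcal G$.
\end{lemma}

\begin{proof}
Taking $f=\mathbf 1_I$ gives $\mathscr T\le\mathcal G$. If $x,y\in I$ and
$2l(I)\le t\le4l(I)$, then $|x-y|^2\le nt^2/4$. By \eqref{e:psi}, the last
component of $\psi_t(x-y)$ is then negative and of size comparable to
$|I|^{-1}$. Therefore $g(\mathbf 1_I\sigma)\gtrsim\sigma(I)/|I|$ on $I$, and
\eqref{e:g} yields $\sigma(I)^2|I|^{-2}w(I)\lesssim\mathcal G^2\sigma(I)$.
\end{proof}

From here to the end of Section~\ref{s:elementary}, the hypotheses of
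Proposition~\ref{p:main} are in force. They imply a Carleson condition for the
measure $d\nu=|\Theta1|^2\,d\mu$. For a ball $B=B(z,r)$, set
\[
 \widehat B=B\times(0,r),\qquad
 \sigma^*(B)=\int\Bigl(1+\frac{|y-z|}r\Bigr)^{-N-1}d\sigma(y).
\]
Whatever $\sigma$ may be, the quantity $\sigma^*$ is doubling:
$\sigma^*(3B)\le3^{N+1}\sigma^*(B)$.

\begin{lemma}\label{l:carleson}
Every ball $B$ satisfies $\nu(\widehat B)\lesssim\mathscr N^2\sigma^*(B)$.
\end{lemma}

\begin{proof}
Let $B=B(z,r)$, and let $I$ be the cube with center $z$ and side length $4r$.
Then $\widehat B\subset Q(I)$, and by \eqref{e:theta-testing},
\[
 \iint_{\widehat B}|\Theta\mathbf 1_I|^2\,d\mu
 \lesssim\mathscr N^2\sigma(I)\lesssim\mathscr N^2\sigma^*(B).
\]
Put $F(y)=(1+|y-z|/r)^{-n-2}$. Since $2n+4=N+1$, we have
$\|F\|_\sigma^2=\sigma^*(B)$. If $(x,t)\in\widehat B$ and $y\notin I$, then
$t<r$ and $|x-y|\simeq r+|y-z|$, so that
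\[
 |k_t(x,y)|\lesssim\frac{t\,r^{n+2}}{|x-y|^{2n+3}}
 \simeq\frac tr\,P_r(x-y)F(y).
\]
Hence, by Lemma~\ref{l:single},
\[
 \iint_{\widehat B}|\Theta\mathbf 1_{\bbR^n\setminus I}|^2\,d\mu
 \lesssim\|P_r*(F\sigma)\|_w^2\int_0^r\frac{t^2}{r^2}\,\frac{dt}t
 \lesssim\mathscr A_2\,\sigma^*(B).\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{t:g}: The Paraproduct}\label{s:core}

The first term in \eqref{e:split} has norm
$\|\Theta1\cdot Ef\|_\mu=\|Ef\|_\nu$. What we need is therefore a Carleson
embedding.

\begin{lemma}\label{l:embedding}
We have $\|Ef\|_\nu\lesssim\mathscr N\|f\|_\sigma$.
\end{lemma}

\begin{proof}
For $d\ge0$ and $t>0$,
\begin{align*}
 (t+d)^{-N}&\le\max(t,d)^{-N}
 =N\int_t^\infty\mathbf 1_{\{d<r\}}\,\frac{dr}{r^{N+1}},\\
 (t+d)^{-N}&=N\int_t^\infty\Bigl(1+\frac dr\Bigr)^{-N-1}\frac{dr}{r^{N+1}} .
\end{align*}
Take $d=|x-y|$. Use the first line in the numerator of $Ef$, and the second in
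the denominator. This gives
\begin{equation}\label{e:maximal}
 |Ef(x,t)|
 \le\frac{\int_t^\infty\bigl(\int_{B(x,r)}|f|\,d\sigma\bigr)\,r^{-N-1}\,dr}
         {\int_t^\infty\sigma^*(B(x,r))\,r^{-N-1}\,dr}
 \le\sup_{r>t}\frac{\int_{B(x,r)}|f|\,d\sigma}{\sigma^*(B(x,r))} .
\end{equation}

Let $f\in L^1(\sigma)$ and $\lambda>0$, and let $K$ be a compact subset of
$\{|Ef|>\lambda\}$. By \eqref{e:maximal}, $K$ is covered by finitely many of
the open sets $\widehat B$ for which $\lambda\sigma^*(B)<\int_B|f|\,d\sigma$.
The Vitali lemma selects from these balls a disjoint family $\{B_j\}$ such that
each of the original balls lies in some $3B_j$. Then
$K\subset\bigcup_j\widehat{3B_j}$, and by Lemma~\ref{l:carleson},
\[
 \nu(K)\lesssim\mathscr N^2\sum_j\sigma^*(3B_j)
 \lesssim\mathscr N^2\sum_j\sigma^*(B_j)
 \le\frac{\mathscr N^2}\lambda\int|f|\,d\sigma .
\]
The measure $\nu$ is locally finite, hence inner regular, so the same bound
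holds for $\nu(|Ef|>\lambda)$.

Finally, let $f\in L^2(\sigma)$. As $E$ is an average,
$|E(f\mathbf 1_{\{|f|\le\lambda\}})|\le\lambda$ everywhere. Consequently
\[
 \nu(|Ef|>2\lambda)\lesssim\frac{\mathscr N^2}\lambda
 \int_{\{|f|>\lambda\}}|f|\,d\sigma ,
\]
and integration against $\lambda\,d\lambda$ proves the lemma.
\end{proof}

\section{The Elementary Estimate}\label{s:elementary}

The second term in \eqref{e:split} needs no testing condition.

\begin{lemma}\label{l:remainder}
We have $\|\Theta^0f\|_\mu\lesssim\mathscr A_2^{1/2}\|f\|_\sigma$.
\end{lemma}

\begin{proof}
Let $0<s\le t$ and $x,x',y\in\bbR^n$, and write $u=1+|x'-y|/s$. From
$1+|x-y|/t\le u\,(1+|x-x'|/t)$ we get
$\Phi_t(x-x')\lesssim P_t(x-x')\lesssim u^{n+1}P_t(x-y)$. The admissibility of
$k^0$ therefore gives
\begin{align*}
 |k^0_t(x,y)-k_t^0(x,x')|&\lesssim(s/t)^\alpha\,u^{n+2}\,P_t(x-y),\\
 |k^0_s(x',y)|&\lesssim u^{-n-2}\,P_s(x'-y).
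\end{align*}
By \eqref{e:zero}, we may subtract the constant $k^0_t(x,x')$ from the first
factor on the left below. The powers of $u$ cancel, leaving
\begin{equation}\label{e:orthogonal}
 \Bigl|\int k^0_t(x,y)k^0_s(x',y)\,d\sigma(y)\Bigr|
 \lesssim\Bigl(\frac st\Bigr)^\alpha\int P_t(x-y)P_s(x'-y)\,d\sigma(y).
\end{equation}

Let $h$ be a bounded real Borel function with compact support in
$\bbR^{n+1}_+$. Put $h^t=h(\cdot,t)$ and
$H^t(y)=\int k_t^0(x,y)h^t(x)\,dw(x)$. Since $|k^0_t(x,y)|\lesssim P_t(x-y)$,
Lemma~\ref{l:single} justifies each use of Fubini's theorem below. By
\eqref{e:orthogonal} and the same lemma, for $s\le t$,
\[
 |\langle H^t,H^s\rangle_\sigma|
 \lesssim\Bigl(\frac st\Bigr)^\alpha
 \bigl\langle P_t*(|h^t|w),\,P_s*(|h^s|w)\bigr\rangle_\sigma
 \lesssim\mathscr A_2\Bigl(\frac st\Bigr)^\alpha\|h^t\|_w\|h^s\|_w .
\]
So $H=\int_0^\infty H^t\,\frac{dt}t$ satisfies
\[
 \|H\|_\sigma^2\lesssim\mathscr A_2\iint_{s\le t}\Bigl(\frac st\Bigr)^\alpha
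 \bigl(\|h^t\|_w^2+\|h^s\|_w^2\bigr)\frac{ds}s\frac{dt}t
 =\frac2\alpha\,\mathscr A_2\|h\|_\mu^2 .
\]
As $\iint\Theta^0f\cdot h\,d\mu=\langle f,H\rangle_\sigma$, the lemma follows
by duality.
\end{proof}

In view of \eqref{e:split}, Lemmas~\ref{l:embedding} and \ref{l:remainder}
prove Proposition~\ref{p:main}, and with it Theorem~\ref{t:g}.

\section{The Intrinsic Square Function}\label{s:intrinsic}

Let $\mathcal C_\alpha$ consist of the real functions $\varphi$ of integral
zero that vanish outside the unit ball and satisfy
$|\varphi(x)-\varphi(x')|\le|x-x'|^\alpha$. Wilson's intrinsic $g$-function
\cite{W} is given by
\begin{gather*}
 A_\alpha(f\sigma)(x,t)=\sup_{\varphi\in\mathcal C_\alpha}|\varphi_t*(f\sigma)(x)|,\\
 g_\alpha(f\sigma)(x)=\Bigl(\int_0^\infty A_\alpha(f\sigma)(x,t)^2\,\frac{dt}t\Bigr)^{1/2}.
\end{gather*}
Its two weight theorem is given in \cite{LL} with an outline of proof. Since an
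admissible kernel need only be measurable in $(x,t)$, the result is a direct
consequence of Proposition~\ref{p:main}.

\begin{theorem}
Let $\mathscr T_\alpha$ be the best constant in the inequalities
\[
 \iint_{Q(I)}A_\alpha(\mathbf 1_I\sigma)^2\,d\mu\le\mathscr T_\alpha^2\,\sigma(I),
 \qquad I\text{ a cube}.
\]
Then $\|g_\alpha(\cdot\,\sigma)\|_{L^2(\sigma)\to L^2(w)}
\simeq\mathscr A_2^{1/2}+\mathscr T_\alpha$.
\end{theorem}

\begin{proof}
Suppose the right side is finite. Fix $f\in L^2(\sigma)$ and a sequence
$\{\varphi^i\}$ that is dense in $\mathcal C_\alpha$ for the uniform norm. Let
$i(x,t)$ be the least $i$ with
$|\varphi^i_t*(f\sigma)(x)|\ge\frac12A_\alpha(f\sigma)(x,t)$. This is a Borel
function, and $k_t(x,y)=\varphi_t^{i(x,t)}(x-y)$ is admissible, uniformly in
$f$. Its operator satisfies
$|\Theta\mathbf 1_I|\le A_\alpha(\mathbf 1_I\sigma)$. By
Proposition~\ref{p:main},
\[
 \|g_\alpha(f\sigma)\|_w\le2\|\Theta f\|_\mu
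 \lesssim(\mathscr A_2^{1/2}+\mathscr T_\alpha)\|f\|_\sigma .
\]
For the converse, choose $\varphi\in\mathcal C_\alpha$ equal to a positive
constant on $\{|x|\le\frac12\}$. The scales
$2\sqrt n\,l(I)\le t\le4\sqrt n\,l(I)$ show that
$g_\alpha(\mathbf 1_I\sigma)\gtrsim\sigma(I)/|I|$ on $I$, and we conclude as in
Lemma~\ref{l:necessary}.
\end{proof}

\end{document}
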